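\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle #1 \vert #2 \rangle}

\begin{document}

\title{The Arithmetic of the Quantum Star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem that a pure state leaves everything outside its ``star'' value indefinite is extended to a classification of all admissible value assignments over any conjugation-closed field $K\subseteq\C$. They correspond to the proper ideals of one explicit ring $R$. An observable with Born probability $p$ can be certified value indefinite over $K$ if and only if $1/p$ and $1/(1-p)$ lie in $R$. Integer vectors suffice for every rational pair of rays from dimension four on, but not in dimension three. For an arbitrary pair, one square root and logarithmically many contexts suffice, and both are necessary in general.
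\end{abstract}

\maketitle

\section{Ingredients}

What follows concerns the mathematical premise of Svozil's ontological single pure state conjecture \cite{svozil}. Suppose that a system of dimension $n\ge3$ is prepared so that a ray $c$ has the value 1. The rays orthogonal to $c$ then have the value 0, and together with $c$ they form its \emph{star}. The premise is that, under the Kochen--Specker (KS) assumptions \cite{ks}, no ray outside the star can have a value.

Over $\R$ and $\C$ this is settled. Pitowsky's logical indeterminacy principle \cite{pitowsky,hp} is its version for globally defined measures. For partial value assignments, Abbott, Calude, Conder and Svozil \cite{accs} proved it for a range of angles. Abbott, Calude and Svozil \cite{acs14,acs15} extended it to all angles, with finite sets of observables. Brunet \cite{brunet} had earlier obtained a lattice version: a proper Sasaki filter of a Hilbert lattice contains at most one atom. Later work simplified the constructions \cite{gadget} and treated finite sets of probabilities other than $\{0,1\}$ \cite{ramanathan}.

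These proofs draw their auxiliary observables freely from the continuum. The basic configuration of Ref.~\cite{acs15}, for instance, already involves $\sqrt2$. Which numbers does the conclusion really depend on?

For the ordinary KS theorem the coordinate field is irrelevant, because the Conway--Kochen set consists of integer vectors \cite{peres}. Obstructions appear only under finer restrictions: to rational \emph{unit} vectors \cite{gz,meyer}, to prescribed denominators \cite{bmr,cmr}, or to finite alphabets \cite{kernaghan}. Those results concern total assignments.

For the star theorem the field turns out to be decisive, and we determine exactly how. Theorem~\ref{main} lists all admissible assignments over every field $K$ and decides, ray by ray, whether value indefiniteness can be certified. The theorem of Ref.~\cite{acs15} is the case $K=\C$, and is not used in the proof. Section~\ref{issues} then strengthens that theorem in two ways. Its conclusion survives when almost all observables are discarded, for example all but the rational ones in dimension $n\ge4$. And it can always be reached with a number of contexts of optimal, logarithmic order.

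Three tools are borrowed. Projecting one true ray onto a subspace through another is the Sasaki projection used by Brunet, and related steps occur in Bell's argument \cite{bell}. Reduction modulo primes has been used for total KS colorings \cite{gz,bmr}. For real fields and $n=3$, the ring $R$ is the one introduced by Dress \cite{dress,cz}, whose argument that its localizations are valuation rings we repeat.

\section{Arithmetic star theorem}

Fix $n\ge3$ and a subfield $K\subseteq\C$ closed under complex conjugation. Coordinates refer to the prepared context, an orthonormal basis $e_0,e_1,\dots,e_{n-1}$ in which $e_0$ is the ray that occurs with certainty. Put $m=n-1$, and let $W=K^m$ be the span of $e_1,\dots,e_m$.

A \emph{$K$-ray} is a ray spanned by a vector of $K^n$, which need not be normalized. We use the same letter for a vector and its ray. A \emph{context} consists of $n$ mutually orthogonal rays. By Gram--Schmidt, every orthogonal family of $K$-rays extends to a context of $K$-rays. The inner product is antilinear in its first argument. We write $P_E$ and $P_w$ for the orthogonal projectors onto a subspace $E$ and a ray $w$.

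\begin{definition}[Admissibility \cite{acs15}]
An \emph{assignment} declares some rays true and some others false, and leaves the rest value indefinite. It is \emph{admissible} on a family of contexts if, in each of them,
\begin{itemize}
\item[(a)] when one ray is true, all the others are false;
\item[(b)] when $n-1$ rays are false, the remaining one is true.
\end{itemize}
A \emph{certificate} for a ray $b$ is a finite family of contexts on which no admissible assignment makes $e_0$ true and gives $b$ a value. It is \emph{over $K$} if all its rays are $K$-rays.
\end{definition}

Unless a family is specified, ``admissible'' refers to all contexts of $K$-rays.

\begin{definition}[Ring of the star]
Let $R$ be the subring of $K$ generated by the matrix elements
\[
(P_w)_{jk}=\frac{w_j\bar w_k}{\|w\|^2},\qquad 0\ne w\in W .
\]
For a proper ideal $I$ of $R$, put
\[
D_I=\Bigl\{\frac{r}{1+r'} : r,r'\in I\Bigr\}.
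\]
The assignment $v_I$ makes the rays $e_0+u$ with $u\in D_I^m$ true. It makes false every $K$-ray orthogonal to one of them.
\end{definition}

The zero ideal gives the star of $e_0$.

\begin{theorem}[Arithmetic star theorem]\label{main}
\leavevmode
\begin{itemize}
\item[(i)] The map $I\mapsto v_I$ is a bijection from the proper ideals of $R$ onto the admissible assignments in which $e_0$ is true.
\item[(ii)] Let $b$ be a $K$-ray whose Born probability $p=|b_0|^2/\|b\|^2$ satisfies $0<p<1$. Some such assignment makes $b$ false if and only if $1/p\notin R$. Some such assignment makes $b$ true if and only if $1/(1-p)\notin R$. A certificate for $b$ over $K$ exists if and only if both $1/p$ and $1/(1-p)$ lie in $R$.
\item[(iii)] The star is the only such assignment if and only if $R=K$.
\end{itemize}
\end{theorem}

We first record some elements of $R$. For $t\in K$, the choice $w=e_1+te_2$ gives
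\begin{equation}\label{gens}
\frac{1}{1+|t|^2},\ \ \frac{t}{1+|t|^2},\ \ \frac{\bar t}{1+|t|^2},\ \ \frac{|t|^2}{1+|t|^2}\ \in R .
\end{equation}
Thus $K$ is the field of fractions of $R$. For $t\neq0$, the choice $w=\bar te_1+te_2$ gives $\bar t/(2t)\in R$, hence $\bar t/t\in R$. So every $R$-submodule of $K$ is closed under conjugation.

In Lemmas~\ref{proj}--\ref{ideal}, fix an admissible assignment in which $e_0$ is true. No true ray is orthogonal to $e_0$, so the true rays are described by
\[
M=\{u\in W : e_0+u \text{ is true}\}.
\]
The aim is to show that the two admissibility rules force $M$ to be a module.

\begin{lemma}\label{proj}
Let $x$ and $y$ be true, and let $E$ be a subspace of $K^n$ containing $x$. Then $P_Ey$ is nonzero and true. The deduction uses at most three contexts.
\end{lemma}

\begin{proof}
Put $z=P_Ey$, and choose orthogonal bases of $E^\perp$ and of $E\cap z^\perp$. The first basis is orthogonal to $x$. The second is orthogonal to $y$, because $\ip{w}{y}=\ip{w}{z}$ for $w\in E$. By (a), applied to one context through $x$ and one through $y$, all these rays are false. If $z=0$, they form a context, which contradicts (b). Otherwise they form a context together with $z$, and (b) makes $z$ true.
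\end{proof}

Two instances will be needed. Taking $E=Ke_0+Kw$ gives
\begin{equation}\label{rule1}
u\in M,\ \ 0\neq w\in W\ \Longrightarrow\ P_wu\in M .
\end{equation}
Next let $x,u\in M$, and let $0\ne w\in W$ be orthogonal to $x$. True rays are not orthogonal, so $1+\ip{x}{u}\neq0$. The projection of $e_0+u$ onto $K(e_0+x)+Kw$ is
\[
\frac{1+\ip{x}{u}}{1+\|x\|^2}\,(e_0+x)+P_wu .
\]
Therefore
\begin{equation}\label{rule2}
x+\frac{1+\|x\|^2}{1+\ip{x}{u}}\,P_wu\in M .
\end{equation}

\begin{lemma}\label{false}
A ray $y=y_0e_0+w$ with $0\neq w\in W$ is false if and only if $-\bar y_0w/\|w\|^2\in M$. Hence $M$ determines the assignment.
\end{lemma}

\begin{proof}
The rays $y$ and $e_0-\bar y_0w/\|w\|^2$ are orthogonal and span the same plane as $e_0$ and $w$. Complete them to a context. The added rays are orthogonal to $e_0$ and so are false. Now apply (a) and (b).
\end{proof}

\begin{lemma}\label{product}
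$M=D_1\times\dots\times D_m$, where $D_j=\{t\in K: te_j\in M\}$.
\end{lemma}

\begin{proof}
By (\ref{rule1}), the $j$th coordinate of an element of $M$ lies in $D_j$. For the converse it suffices, by induction, to show that $x+te_j\in M$ whenever $x\in M$, $x\perp e_j$ and $t\in D_j$. Project $te_j$ onto $e_j+x$, and then back onto $e_j$. By (\ref{rule1}),
\[
u=\frac{t}{1+\|x\|^2}\,e_j\in M .
\]
Since $\ip{x}{u}=0$, rule (\ref{rule2}) with $w=e_j$ gives $x+te_j\in M$.
\end{proof}

The factor lost in the two projections is exactly the factor gained in (\ref{rule2}). This cancellation makes the problem linear.

\begin{lemma}\label{module}
$M=D^m$ for an $R$-submodule $D$ of $K$.
\end{lemma}

\begin{proof}
Put $D=\bigcap_jD_j$. Let $j\neq k$, $s\in D_j$, $s'\in D_k$ and $t\in\Q$. By Lemma~\ref{product}, $se_j+s'e_k\in M$. Projecting this vector onto $e_j+te_k$ gives
\[
\frac{s+ts'}{1+t^2}\in D_j,\qquad t\,\frac{s+ts'}{1+t^2}\in D_k .
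\]
With $s'=0$ and $t=1$ we obtain $\frac12D_j\subseteq D$. With $t=1,-1,\frac12$ we see that $D$ is closed under the operations
\[
\frac{s+s'}2,\qquad \frac{s-s'}2,\qquad s\circ s'=\frac{4s+2s'}{5}.
\]

The set $A=\{\alpha\in\Q:\alpha D\subseteq D\}$ contains $0$ and $1$. It is closed under these operations and under products. Midpoints give $\frac12,\frac78,\frac{15}{16}\in A$. We then obtain, in turn,
\begin{gather*}
\tfrac{15}{16}\circ\tfrac{15}{16}=\tfrac98,\qquad
\tfrac98\circ\tfrac78=\tfrac54,\qquad
\tfrac54\circ\tfrac54=\tfrac32,\\
\tfrac32\cdot\tfrac32=\tfrac94,\qquad
\tfrac94\circ\tfrac12=2 .
\end{gather*}
So $2D\subseteq D$. It follows that $D$ is an additive group and that $D_j=D$ for every $j$.

Finally, let $s\in D$. The $j$th coordinate of $P_w(se_k)$ is $(P_w)_{jk}\,s$, and it lies in $D$ by (\ref{rule1}). Thus $RD\subseteq D$.
\end{proof}

\begin{lemma}\label{ideal}
$I=D\cap R$ is a proper ideal of $R$, and $D=D_I$.
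\end{lemma}

\begin{proof}
If $1\in D$, the orthogonal rays $e_0\pm e_1$ are both true. So $I$ is proper.

Let $s\in D$. By (\ref{gens}), both $r=s/(1+|s|^2)$ and $r'=s\bar s/(1+|s|^2)$ lie in $D\cap R$. Since $s=r/(1-r')$, we have $s\in D_I$.

Conversely, let $r,r'\in I$, and put
\[
s=\frac{r(1-r')}{1+|r'|^2}\in D .
\]
Apply (\ref{rule2}) with $x=\overline{r'}e_1$, $u=-r'e_1+se_2$ and $w=e_2$. Here $\ip{x}{u}=-r'^2$. The second coordinate of the resulting element of $M$ is
\[
\frac{1+|r'|^2}{1-r'^2}\,s=\frac{r}{1+r'} .
\]
Hence $D_I\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By Lemmas~\ref{false}--\ref{ideal}, every admissible assignment in which $e_0$ is true has the form $v_I$. The ideal can be recovered as $I=D_I\cap R$: if $s=r/(1+r')\in R$ with $r,r'\in I$, then $s=r-r's\in I$.

It remains to show that each $v_I$ is admissible. The set $D_I$ is a proper ideal of the localization $(1+I)^{-1}R$. It is closed under conjugation, and $1+D_I$ consists of units of that localization. The inner product of two true vectors $e_0+u$ and $e_0+u'$ lies in $1+D_I$, so it is nonzero. Thus no ray is both true and false. Rule (a) holds by construction.

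For (b), let $y=y_0e_0+w$ be orthogonal to a true vector $e_0+u$. Then $y_0=-\ip{u}{w}$ and $w\neq0$, so
\[
P_ye_0=\frac{\ip{u}{P_wu}\,e_0-P_wu}{1+\ip{u}{P_wu}} .
\]
Since $P_w$ has entries in $R$, this vector lies in $D_I^n$. If a context consists of false rays $y^1,\dots,y^m$ and one more ray $z$, then
\[
P_ze_0=e_0-\sum_kP_{y^k}e_0\in e_0+D_I^n .
\]
Dividing by the first coordinate, which lies in $1+D_I$, shows that $z$ is true.

(ii) We claim that a nonzero $u\in W$ lies in $D_I^m$ for some proper ideal $I$ if and only if $1/\|u\|^2\notin R$.

If $u\in D_I^m$, then $\|u\|^2\in D_I$. In that case $1/\|u\|^2\in R$ would give $1\in D_I$, which is impossible.

Conversely, put $\eta=\|u\|^2$ and suppose that $1/\eta\notin R$. Choose a maximal ideal $\m$ containing the proper ideal $\{r\in R:r/\eta\in R\}$. Then $1/\eta\notin R_\m$. The first and last numbers in (\ref{gens}) add up to 1, so one of them is a unit of $R_\m$. Dividing the second or the third number by that unit shows that $t\in R_\m$ or $1/t\in R_\m$, for every $t\neq0$. Thus $R_\m$ is a valuation ring, and $\eta\in\m R_\m$. For each nonzero coordinate of $u$,
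\[
u_k^2=\eta\cdot\frac{|u_k|^2}{\eta}\cdot\frac{u_k}{\bar u_k}\in\m R_\m ,
\]
whence $u_k\in\m R_\m$. Every element of $R\setminus\m$ divides an element of $1+\m$, so $\m R_\m=D_\m$. This proves the claim.

Write $b=e_0+u$, so that $\|u\|^2=(1-p)/p$. The ray $b$ is true when $u\in M$. By Lemma~\ref{false}, it is false when $-u/\|u\|^2\in M$. The reciprocal squared lengths of these two vectors are $1/(1-p)-1$ and $1/p-1$. The claim now gives the first two assertions.

If either value is possible, no certificate over $K$ exists. Suppose that neither is. Start with $e_0$ true and a value for $b$, and apply (a) and (b) repeatedly in all contexts of $K$-rays. Some ray must receive both values, since otherwise the result would be admissible. The derivation of this conflict is finite. The contexts used for the two possible values of $b$ form a certificate.

(iii) By (i), the star is the only assignment exactly when $R$ is a field. Since $K$ is the field of fractions of $R$, this means $R=K$.
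\end{proof}

If $K=\R$ or $K=\C$, then (\ref{gens}) shows that $R$ contains $(0,1]$. It therefore contains $\R$, and by (\ref{gens}) again, all of $K$. This recovers the theorem of Ref.~\cite{acs15}.

\section{Persistent issues}\label{issues}

\subsection{Do rational observables suffice?}

Say that the \emph{star theorem holds over $K$ at $c$} if the star of $c$ is the only admissible assignment on the $K$-rays that makes $c$ true. We use the classical fact that, for every odd $q\ge1$, there are integers $0\le k,l<q$ with
\begin{equation}\label{twosq}
q \mid 1+k^2+l^2 .
\end{equation}
For primes this follows from the pigeonhole principle. Hensel's lemma and the Chinese remainder theorem give the general case.

\begin{corollary}\label{algebraic}
Let $K$ be algebraic over $\Q$. If $n\ge4$, or if $i\in K$, the star theorem holds over $K$ at $e_0$. If $n\ge4$ and $K$ is $\Q$ or $\Q(i)$, it holds at every $K$-ray.
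\end{corollary}

\begin{proof}
Take $w=e_1+ke_2+le_3$ if $n\ge4$, or $w=e_1+(k+il)e_2$ if $i\in K$. This gives $1/(1+k^2+l^2)\in R$. By (\ref{twosq}), and because $\frac12\in R$, we have $\Q\subseteq R$. A ring lying between $\Q$ and an algebraic extension of $\Q$ is a field. Hence $R=K$.

For the second statement let $0\neq c\in K^n$. By Lagrange's theorem, $\|c\|^2=\alpha^2+\beta^2+\gamma^2+\delta^2$ with rational $\alpha,\beta,\gamma,\delta$. The vectors
\begin{gather*}
x=(\alpha,\beta,\gamma,\delta),\qquad(-\beta,\alpha,-\delta,\gamma),\\
(-\gamma,\delta,\alpha,-\beta),\qquad(-\delta,-\gamma,\beta,\alpha),
\end{gather*}
padded with zeros, are orthogonal and have length $\|c\|$. If $d=x-c\ne0$, the map $z\mapsto z-d\,\ip{d}{z}/\ip{d}{x}$ is unitary, is defined over $K$, and sends $x$ to $c$. So $c$ belongs to an orthogonal family $c,f_1,f_2,f_3$ of vectors of equal length. Call their span $E$.

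Consider an admissible assignment that makes $c$ true. All rays of $E^\perp$ are false, so its restriction to $E$ is admissible in dimension four. Identifying $c,f_1,f_2,f_3$ with $e_0,e_1,e_2,e_3$ preserves orthogonality. By the first statement, $c$ is the only true ray of $E$.

Rule (\ref{rule1}) and Lemma~\ref{false} do not depend on coordinates, and so they apply at $c$. Suppose that $c+u$ is true, with $0\ne u\perp c$. If $u\not\perp f_1$, project $u$ onto $f_1$. If $u\perp f_1$, project it first onto $u+f_1$ and then onto $f_1$. Either way we get a second true ray in $E$, a contradiction. So $c$ is the only true ray, and Lemma~\ref{false} shows that the assignment is the star.
\end{proof}

For $n\ge4$, then, any two distinct nonorthogonal rational rays have a certificate made of integer vectors. The rays to which a probability measure gives the value 0 or 1 form an admissible assignment. Hence Pitowsky's indeterminacy principle also holds within the rational rays in these dimensions.

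\subsection{Value definiteness modulo three}

In dimension three the rational rays behave differently. Represent each of them by a triple $(y_0,y_1,y_2)$ of coprime integers.

\begin{corollary}\label{three}
Let $K=\Q$ and $n=3$. Apart from the star, there is exactly one admissible assignment with $e_0$ true for each integer $N>1$ whose prime factors are all congruent to $3$ modulo $4$, and there are no others. In this assignment,
\begin{align*}
y\text{ is true}&\iff N\mid\gcd(y_1,y_2),\\
y\text{ is false}&\iff N\mid y_0 .
\end{align*}
A ray $b$ outside the star has a rational certificate if and only if $b_0\gcd(b_1,b_2)$ has no prime factor congruent to $3$ modulo $4$. Moreover, the star theorem over $\Q$ fails at every rational ray.
\end{corollary}

\begin{proof}
A prime $q\equiv3\pmod4$ never divides a sum of two coprime squares. Every other prime divides some $1+k^2$. So $R$ is obtained from $\Z$ by inverting all primes that are not congruent to $3$ modulo $4$. Its nonzero proper ideals are the ideals $NR$ with $N$ as stated, and $D_{NR}$ consists of the fractions whose reduced numerator is divisible by $N$.

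Put $g=\gcd(y_1,y_2)$, and suppose that $y_0g\neq0$. The ray $y$ is true exactly when $g/y_0\in D_{NR}$. By Lemma~\ref{false} it is false exactly when $y_0/g\in D_{NR}$, because $(y_1^2+y_2^2)/g^2$ is a unit of $R$. Since $y_0$ and $g$ are coprime, the displayed conditions follow. They are immediate when $y_0g=0$. Theorem~\ref{main} now gives the statement about certificates.

For an arbitrary coprime integer triple $c$, choose an odd prime $q$ such that $-\|c\|^2$ is a quadratic nonresidue modulo $q$. Such a prime exists because $-\|c\|^2$ is not a perfect square. The plane $c^\perp\subset\mathbb{F}_q^3$ has discriminant $\|c\|^2$ up to squares, so it has no nonzero self-orthogonal vector.

Call $y$ true if it is a multiple of $c$ modulo $q$, and false if $\ip{c}{y}\equiv0\pmod q$. No ray is both, and (a) is clear. Two orthogonal false rays reduce to a basis of $c^\perp$, so the third ray of their context is true. This is (b). The assignment has infinitely many true rays, so it is not the star.
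\end{proof}

For $N=3$, the true rays and the false rays are both dense in the real projective plane. The ray $(3,2,1)$ is among the false ones. Its overlap with $e_0$ is $3/\sqrt{14}$, an endpoint of the interval treated in Ref.~\cite{accs}. Rational contexts can show that this ray is not true, but they cannot show that it is not false. Thus the KS theorem holds in $\Q^3$, while its localized form fails there.

\subsection{Transcendental coordinates}

One might expect a larger field to make certification easier. It also brings more rays to be certified.

\begin{corollary}\label{transc}
Let $K$ be finitely generated over $\Q$, and let $n\ge4$. The star theorem holds over $K$ at $e_0$ if and only if $K$ is a number field.
\end{corollary}

\begin{proof}
Corollary~\ref{algebraic} gives one direction. Suppose that $K$ is not algebraic. Write $K\cap\R=\Q(t_1,\dots,t_h,\xi)$, with $t_1,\dots,t_h$ algebraically independent, $h\ge1$, and $\xi$ algebraic over them. Either $K$ is this field, or it arises from it by adjoining $i\sqrt\delta$ with $\delta>0$.

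The number $\xi$ is a simple root of its minimal polynomial. If $t$ is moved to any sufficiently close algebraically independent real tuple $t'$, this root moves continuously and stays real, and $\delta$ stays positive. Each such $t'$ therefore defines an embedding $K\to\C$ that commutes with conjugation.

Under every such embedding the generators of $R$ become matrix elements of projectors, which have modulus at most 1. So each element of $R$ is bounded uniformly over the embeddings. For a rational $\rho$ sufficiently close to $t_1$, the element $1/(t_1-\rho)$ is not bounded. Hence $R\neq K$.
\end{proof}

The failure can occur at the very ray that generates the field. Let $\tau$ be real and transcendental, $K=\Q(\tau)$ and $b=e_0+\tau e_1$. Each ray in $W$ is spanned by a vector $w$ of coprime polynomials in $\tau$, and then $\|w\|^2$ does not vanish at $\tau=0$. So no element of $R$ has a pole at $0$. But $1/(1-p)=1+\tau^{-2}$ has one. Therefore, in every dimension, $b$ has no certificate over the field of its own coordinates. We show next that a single square root repairs this.

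\subsection{How large must a certificate be?}

Any pair of rays at an angle $0<\theta<\pi/2$ can be written as $e_0$ and $b=e_0+\tau e_1$, with $\tau=\tan\theta$, by choosing the prepared basis suitably. Put
\[
\ell=\Bigl\lceil\log_2\frac1{\sin\theta\cos\theta}\Bigr\rceil,\qquad
\sigma=\sqrt{2^\ell\sin\theta\cos\theta-1}.
\]
The implied constants below are absolute. In particular, they do not depend on $n$.

\begin{theorem}\label{size}
\leavevmode
\begin{itemize}
\item[(i)] For $n\ge3$, the ray $b=e_0+\tau e_1$ has a certificate over $\Q(\tau,\sigma)$ with $O(\ell)$ contexts.
\item[(ii)] For $n\ge4$, every $b\in\Z^n$ outside the star with $\|b\|\le H$ has a certificate over $\Q$ with $O(\log H)$ contexts.
\item[(iii)] Every certificate for a ray at angle $\theta$ from $e_0$, even over $\C$, has at least
\[
2\log_2\frac1{\min\{\sin\theta,\cos\theta\}}
\]
contexts. So the order of growth in (i) is optimal, and so is that in (ii), as $b=(H,1,0,\dots,0)$ shows.
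\end{itemize}
\end{theorem}

\begin{proof}
Run the proofs of Lemmas~\ref{product} and~\ref{module} on two or three of the coordinates of $W$ only. Each of the following steps then takes a bounded number of applications of Lemma~\ref{proj}, and so a bounded number of contexts:
\begin{itemize}
\item passing from $s\in D_j$ to $s\in D$;
\item halving, adding or subtracting elements of $D$;
\item multiplying an element of $D$ by a matrix element of a projector on these coordinates.
\end{itemize}
Multiplication by a nonzero integer $L$ takes $O(1+\log|L|)$ such steps, by doubling and adding. Once $1\in D$, boundedly many further steps make the orthogonal rays $e_0\pm e_j$ both true. It is thus enough to derive $1\in D$ from either value of $b$.

(i) If $b$ is true, then $\tau\in D$, and we multiply by $1/(1+\tau^2)$. If $b$ is false, then $-1/\tau\in D$ by Lemma~\ref{false}, and we multiply by $-\tau^2/(1+\tau^2)$. In both cases $\sin\theta\cos\theta=\tau/(1+\tau^2)\in D$. After $\ell$ doublings, $1+\sigma^2\in D$. Multiplication by $1/(1+\sigma^2)$ gives $1\in D$.

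(ii) Choose $j\ge1$ with $b_j\neq0$, and use three coordinates that include $j$. If $b$ is true, then $b_j/b_0\in D$. If $b$ is false, then $-b_0b_j/(\|b\|^2-b_0^2)\in D$. In both cases numerator and denominator have modulus at most $H^2$. Multiply by the denominator, halve repeatedly, and adjust the sign. This gives an odd integer $q\in D$ with $1\le q\le H^2$. Take $k,l$ as in (\ref{twosq}). Multiply by the integer $(1+k^2+l^2)/q\le2q$, and then by the matrix element $1/(1+k^2+l^2)$. This gives $1\in D$ after $O(\log H)$ steps in all.

(iii) Let the certificate have $L$ contexts, and use unit vectors. Start with $e_0$ and $b$ true, and apply the rules until the first conflict. Let $S$ be the sum of $\varepsilon(x)=1-|\ip{e_0}{x}|^2$ over the rays $x$ declared true so far. Initially $S=\sin^2\theta$.

When (b) makes $z$ true, $\varepsilon(z)$ is the sum of $|\ip{e_0}{y}|^2$ over the false rays $y$ of that context. Assign each $y$ to a true ray $x$ orthogonal to it. By Bessel's inequality, the rays assigned to $x$ contribute at most $\varepsilon(x)$. So $S$ at most doubles. Up to the first conflict, each context produces at most one new true ray. A conflict requires two orthogonal true rays, and their values of $\varepsilon$ add up to at least 1. Hence $2^L\sin^2\theta\ge1$.

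If we start instead with $b$ false, include the extra term $\cos^2\theta$ in $S$, to account for $b$ whenever it occurs as a false ray. Again $S$ at most doubles at each step. The one new kind of conflict is that $b$ is declared true, and then $S\ge\cos^2\theta+\sin^2\theta=1$. Hence $2^L\cos^2\theta\ge1$ as well.
\end{proof}

\section{Summary}

Over any conjugation-closed field of coordinates relative to the prepared context, the admissible assignments compatible with the preparation correspond to the proper ideals of the ring generated by the matrix elements of the star's projectors. The star is the zero ideal. Value indefiniteness of a given observable can be certified exactly when its two Born probabilities have reciprocals in that ring.

The localized KS theorem therefore holds for rational rays precisely in dimensions $n\ge4$. In dimension three its failures at $e_0$ are congruences modulo products of primes of the form $4k+3$. For arbitrary rays, one square root and logarithmically many contexts are enough.

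These results fix the range of the premise from which the single pure state conjecture starts. They do not decide the conjecture itself. Every $v_I$ contains the whole star, so the step from the star to a single context remains a physical postulate.

\end{document}
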